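# The Archimedes force on a layered superconductor: sharp limits on the vacuum energy that can be modulated

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Archimedes experiment aims to weigh the Casimir energy that a layered superconductor acquires at its transition. Existing estimates for the layered sample are replaced here by rigorous bounds, derived from the Lifshitz formula for any number of planes, any spacings and any temperature. If the transition changes the optical relaxation rate by at most $\Gamma$, the Casimir free energy per unit area of a cavity of width $a$ changes by at most $\zeta(3)\hbar\Gamma/32\pi^2a^2$, apart from a negligible magnetic term. The constant is optimal and the carrier density drops out. For s-wave and d-wave BCS planes there is also a ceiling that holds for every carrier density, disorder and dielectric. A dielectric matching condition reaches more than 40% of it. For the sample of the feasibility study, with s-wave pairing and a relaxation rate $2k_BT_c/\hbar$, the modulated energy lies between $6\times10^2$ and $5\times10^3$ J/m³, against the earlier estimate of $2\times10^5$ J/m³.

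*Keywords:* vacuum energy, gravitation, layered superconductors, sum rules, small force detectors

## Introduction

Whether the energy of vacuum fluctuations gravitates is a central question in the cosmological constant problem [1]. The Archimedes project of Calloni *et al.* [2,3] proposes to answer it with a balance. If the Casimir energy $E_{\rm cas}$ of a rigid cavity has weight, the cavity feels the force

$$\vec F=\frac{E_{\rm cas}}{c^2}\,\vec g .\tag{1}$$

The force is modulated by driving a layered superconductor through its transition. Every sensitivity requirement therefore depends on how much Casimir energy the transition changes.

The feasibility study [3] follows Kempf [4]. It treats the superconducting planes as plasma sheets [5] and neglects the Casimir energy of the normal phase. It obtains $2\times10^5$ J/m³, comparable with the condensation energy, and a force of $4\times10^{-16}$ N. Kempf himself noted that the normal-state energy remained to be subtracted. Allocca *et al.* [6] later treated many cavities numerically, with a different plasma parameter in each phase, and found a relative variation of up to 70%. Other calculations concern particular low-temperature cavities [7,8,9] or a bulk slab [10]. The related question of the Coulomb energy saved in cuprates was raised by Leggett [11] and examined optically in [12]. To my knowledge, no general bound on the Casimir modulation has been given.

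This paper proves such bounds, within the model of conducting planes used in [3,4,6]. The transition redistributes the oscillator strength of a plane but conserves its total. As a result, the modulation is governed by the low energy scales of the transition, and not by the plasma frequency.

Section 1 derives bounds that need no microscopic theory, one of them with the best possible constant. Section 2 applies them to BCS planes. Section 3 treats temperature modulation, gives a lower bound and derives the matching condition. Section 4 evaluates the force. In formulas $\hbar=k_B=1$.

## 1. Layered superconductors as Casimir multi-cavities. The role of the sum rule

Consider $N$ identical planes of area $A$ at $z_1<\dots<z_N$, with gaps $a_j=z_{j+1}-z_j$, in a homogeneous dielectric of permittivity $\epsilon(i\xi)\ge1$. At imaginary frequency $i\xi$ and in-plane wave number $k$, put

$$\kappa^2=k^2+\epsilon\xi^2/c^2,\qquad G_{ij}=e^{-\kappa|z_i-z_j|}.$$

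Sheet currents $j$ generate the tangential field $-(\kappa/2\epsilon_0\epsilon\xi)Gj$ in TM polarization and $-(\mu_0\xi/2\kappa)Gj$ in TE polarization. The Lifshitz free energy, relative to infinitely separated planes, is thus

$$\mathcal F=AT{\sum_{m\ge0}}'\int_{\sqrt\epsilon\,\xi_m/c}^\infty\frac{\kappa\,d\kappa}{2\pi}\,\big[L(t_{\rm TM})+L(t_{\rm TE})\big],\qquad L(t)=\ln\det\frac{t+G}{t+1},\tag{2}$$

$$t_{\rm TM}=\frac{2\epsilon_0\epsilon\,\xi}{\kappa\sigma},\qquad t_{\rm TE}=\frac{2\kappa}{\mu_0\xi\sigma}.$$

Here $\xi_m=2\pi Tm$, the prime halves the term $m=0$, and $\sigma(k,i\xi)>0$ is the sheet conductivity for the given polarization. For $N=2$ one recovers $L=\ln[1-e^{-2\kappa a}/(1+t)^2]$.

Let $K=(2/\pi)\int_0^\infty{\rm Re}\,\sigma\,d\omega=n_0q^2/m^*$ be the total oscillator strength, condensate included. By the sum rule [13] it is the same in both phases. The dispersion relation gives $\sigma(i\xi)\le K/\xi$, so

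$$\sigma=\frac{K}{\xi+M(k,i\xi)},\qquad M\ge0.\tag{3}$$

The memory function $M$ [14] is a frequency-dependent relaxation rate. A plasma sheet has $M=0$, and its parameter is $\Omega=\mu_0K/2$.

Write $\Delta\mathcal F=\mathcal F_{\rm n}-\mathcal F_{\rm s}$ for the difference between the normal and superconducting phases at the same temperature. The $m=0$ TM term, which describes static screening, is assumed equal in the two phases. This is automatic for a local conductor, where $t_{\rm TM}=0$ at $\xi=0$. Finally, define

$$\mathcal C=\frac{\zeta(3)A}{8\pi}\sum_j\frac1{a_j^2},\qquad \omega_j^2=\frac{2\Omega c^2}{\epsilon a_j}.$$

**Theorem 1.** *The following hold for any $N$, any gaps and any temperature, with retardation and spatial dispersion included. In (i) and (ii) $\epsilon$ is constant, and the hypotheses are required for all $k$ and all $\xi_m$ with $m\ge1$.*

*(i) If $|M_{\rm n}-M_{\rm s}|\le\Gamma$, then*

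$$|\Delta\mathcal F_{\rm TM}|\le\frac{\Gamma\mathcal C}{4\pi}=\frac{\zeta(3)}{32\pi^2}\,\Gamma A\sum_j\frac1{a_j^2}.\tag{4}$$

*For no choice of the gaps can this constant be lowered.*

*(ii) If $\xi|M_{\rm n}-M_{\rm s}|\le\Lambda$, then*

$$|\Delta\mathcal F_{\rm TM}|\le\frac{3\sqrt{\zeta(3/2)\zeta(5/2)}}{128\sqrt\pi}\,\Lambda A\sum_j\frac1{\omega_ja_j^2}.\tag{5}$$

*(iii) For any $\epsilon(i\xi)$, and even if $K$ changes,*

$$|\Delta\mathcal F_{\rm TM}|\le\frac8{27}\,\mathcal C\,T\sum_{m\ge1}\sup_k\left|\ln\frac{\sigma_{\rm s}(k,i\xi_m)}{\sigma_{\rm n}(k,i\xi_m)}\right|.\tag{6}$$

*Proof.* The first step is a positive representation of $L$. Put $y_j=e^{-\kappa a_j}$. The matrix $G$ is the covariance of the chain $Y_{j+1}=y_jY_j+(1-y_j^2)^{1/2}Z_{j+1}$, where $Y_1,Z_2,\dots,Z_N$ are independent unit Gaussians. Hence $G>0$ and

$$\det G=\prod_j(1-y_j^2),\qquad {\rm Tr}\,G^{-1}=N+2\sum_j\frac{y_j^2}{1-y_j^2}.$$

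Its eigenvalues satisfy $\sum_i(\lambda_i-1)=0$. Taylor's formula about $1$ therefore gives, for smooth $\phi$,

$$\sum_i\phi(\lambda_i)-N\phi(1)=\int_0^\infty\phi''(u)\rho(u)\,du .$$

Here $\rho(u)\ge0$ is the sum of $|\lambda_i-u|$ over those $i$ for which $u$ lies between $1$ and $\lambda_i$. (This is a finite-dimensional case of Koplienko's trace formula [15].) The choices $\phi=-\ln(t+u)$, $-\ln u$, $1/u$ and $u^2/2$ yield

$$-L(t)=\int\frac{\rho\,du}{(t+u)^2},\qquad \int\rho\,du=\sum_{i<j}G_{ij}^2,\tag{7}$$

$$P\equiv\int\frac{\rho\,du}{u^2}=-\sum_j\ln(1-y_j^2),\qquad Q\equiv\int\frac{\rho\,du}{u^3}=\sum_j\frac{y_j^2}{1-y_j^2}.$$

In particular $L'>0$ is decreasing, and $A\int_0^\infty P\,\kappa\,d\kappa/2\pi=\mathcal C$.

Since $2t/(t+u)^3\le8/(27u^2)$, we have $tL'(t)\le8P/27$. Integrating in $\ln t$ between the two phases proves (iii).

For (i) and (ii), write $t_{\rm TM}=b\,\xi(\xi+M)\ge b\xi^2$ with $b=\epsilon/(\Omega c^2\kappa)$. Then

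$$|L(t_{\rm n})-L(t_{\rm s})|\le\xi|M_{\rm n}-M_{\rm s}|\int\frac{2b\,\rho\,du}{(b\xi^2+u)^3}.\tag{8}$$

Both $b$ and $\rho$ depend on $\kappa$ alone. After inserting the hypothesis we may extend the $\kappa$ integral down to zero and sum over $m$ at fixed $\kappa$.

For (i) we use a telescoping inequality of Mathieu type [16]:

$$\frac{2m}{(m^2+r^2)^3}\le\frac12\left[\frac1{(m^2-m+r^2)^2}-\frac1{(m^2+m+r^2)^2}\right].$$

It holds because the right side equals $2mw/(w^2-m^2)^2$ with $w=m^2+r^2$. The sum over $m\ge1$ is therefore at most $1/(2r^4)$. With $r^2=u/(b\xi_1^2)$ this reads

$$T\sum_{m\ge1}\frac{2b\,\xi_m}{(b\xi_m^2+u)^3}\le\frac1{4\pi u^2},$$

and (4) follows.

To see that the constant is optimal, take $M_{\rm s}=0$, $M_{\rm n}=\Gamma$ and $T\to0$. Fatou's lemma and the substitution $t=b\xi^2$ give

$$\liminf_{\Gamma\to0}\frac{\Delta\mathcal F_{\rm TM}}\Gamma\ge\frac A{4\pi}\int_0^\infty\frac{\kappa\,d\kappa}{2\pi}\,\big[L(\kappa/\Omega)-L(0)\big].$$

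The right side increases to $\mathcal C/4\pi$ as $\Omega\to0$.

For (ii) the summand decreases with $m$, so

$$T\sum_{m\ge1}\frac{2b}{(b\xi_m^2+u)^3}\le\int_0^\infty\frac{d\xi}{2\pi}\frac{2b}{(b\xi^2+u)^3}=\frac{3\sqrt b}{16\,u^{5/2}}.$$

By the Cauchy–Schwarz inequality, $\int\rho\,u^{-5/2}du\le\sqrt{PQ}$. The integrals of $\kappa^{1/2}P$ and $\kappa^{1/2}Q$ over $\kappa$ equal $2^{-5/2}\sqrt\pi\sum_ja_j^{-3/2}$ times $\zeta(5/2)$ and $\zeta(3/2)$, respectively. A second use of the same inequality gives (5). ∎

A term proportional to $\zeta(3)$ times the damping rate is known as the first-order correction for two Drude half-spaces at short distance [17]. Equation (4) turns this kind of correction into a bound for arbitrary stacks, response functions and temperatures. Since $M(i\xi)$ is a Poisson average of the optical scattering rate ${\rm Re}\,M(\omega)$, one may take for $\Gamma$ the largest change of that rate.

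The proof also covers two departures from the hypotheses:

- For a dispersive dielectric with $\epsilon(i\xi)\ge\epsilon_\infty$, (i) and (ii) hold with $\epsilon_\infty$, provided $M_{\rm n}-M_{\rm s}$ is multiplied by $\epsilon(i\xi)/\epsilon_\infty$.
- If $\ln K$ changes by $\delta$, the inequality $tL'\le2|L|$ shows that the extra term is at most $2|\delta|$ times the magnitude of the plasma-sheet free energy with the larger $K$.

It remains to bound the TE part. Let $a=\min_ja_j$ and $\kappa_0=\sqrt{\Omega/2a}$. Positivity of $G$ and (7) give

$$0\le-L(t)\le N\min\left\{\frac1t,\ \frac1{t^2(e^{2\kappa a}-1)}\right\},$$

and $t_{\rm TE}\ge\kappa/\Omega$. At fixed $\kappa$, the Matsubara terms present in (2) have total weight at most $T/2+c\kappa/2\pi$. Using the first bound below $\kappa_0$ and the second above it, we obtain

$$|\Delta\mathcal F_{\rm TE}|\le NA\left[\frac{T\Omega\kappa_0}{2\pi}+\frac{c\,\Omega^2}{8\pi^2a}\left(\frac12-\ln(1-e^{-2\kappa_0a})\right)\right].\tag{9}$$

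The parameters of [3] are $n_0=10^{14}$ cm⁻², $q=2e$, $m^*=10m_e$ and $a=1$ nm, so that $\Omega=7.1\times10^3$ m⁻¹. Up to 90 K, (9) is then below 0.13 J/m³.

## 2. Variation of the Casimir energy for BCS planes

Take local BCS planes with Born impurity scattering at rate $\gamma$, so that $M_{\rm n}=\gamma$. With $\nu_l=\pi T(2l+1)$, the standard conductivity [18] is

$$\sigma_{\rm s}(i\xi_m)=\frac{K\pi T}{\xi_m}\sum_{l\in\mathbb Z}\left\langle\frac{1-\cos(\theta_l+\theta_{l+m})}{E_l+E_{l+m}}\right\rangle.\tag{10}$$

The brackets average over a circular Fermi surface. The two pairing symmetries are specified as follows.

- **s-wave:** $e_l=(\nu_l^2+\Delta^2)^{1/2}$, $\cos\theta_l=\nu_l/e_l$, $\sin\theta_l=\Delta/e_l$ and $E_l=e_l+\gamma/2$.
- **d-wave:** $\Delta_\varphi=\sqrt2\,\Delta\cos2\varphi$, $E_l=(\tilde\nu_l^2+\Delta_\varphi^2)^{1/2}$, $\cos\theta_l=\tilde\nu_l/E_l$ and $\sin\theta_l=|\Delta_\varphi|/E_l$. Here $\tilde\nu_l=\nu_l+\frac\gamma2\langle\cos\theta_l\rangle$ has the sign of $\nu_l$.

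In both cases $\Delta$ is the root mean square gap. With $\psi'$ the trigamma function, define

$$H_m=\sum_{l=0}^{m-1}\frac1{l+1/2},\qquad C_m^\pm=\frac{2H_m}m\pm\psi'(m+\tfrac12).$$

The sequence $C_m^+$ decreases from $C_1^+=\pi^2/2$. The classical Euler sums $\sum H_m/m^2=7\zeta(3)/2$ and $\sum\psi'(m+\frac12)/m=7\zeta(3)-\pi^2\ln2$ give

$$\sum_{m\ge1}C_m^+/m=14\zeta(3)-\pi^2\ln2<9.99 .$$

**Theorem 2.** *For both symmetries and all $K$, $\gamma$, $\Delta$ and $T>0$, the variation $\Delta\mathcal F_{\rm TM}$ is nonnegative. For any $\epsilon(i\xi)$ it obeys the ceiling*

$$\Delta\mathcal F_{\rm TM}\le3.59\times10^{-3}\,\frac{\Delta^2}T\,A\sum_j\frac1{a_j^2}.\tag{11}$$

*For constant $\epsilon$ it also obeys (4) with $\Gamma=\gamma$, and*

$$\Delta\mathcal F_{\rm TM}\le0.0195\,\frac{\gamma\Delta^2}T\,A\sum_j\frac1{\omega_ja_j^2}.\tag{12}$$

*Proof.* By Theorem 1 it suffices to show, at $\xi=\xi_m$, that

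$$0\le M_{\rm s}\le\gamma,\qquad \xi(\gamma-M_{\rm s})\le\frac{\pi\gamma\Delta^2}{4T},\qquad \frac{\sigma_{\rm s}}{\sigma_{\rm n}}-1\le\Big(\frac\Delta{2\pi T}\Big)^2\frac{C_m^+}m.\tag{13}$$

We use the following identity, checked by cross-multiplication. For two frequencies $\nu\ne\nu'$ with a common gap $D$, and $e=(\nu^2+D^2)^{1/2}$,

$$\frac{1-\cos(\theta+\theta')}{e+e'}=\frac{\cos\theta'-\cos\theta}{\nu'-\nu}.\tag{14}$$

Put $\chi_l=\langle\cos\theta_l\rangle$ and $d_l=1-|\chi_l|$. The sequence $\chi_l$ increases from $-1$ to $1$. For d-wave pairing this follows from $\nu_l=\tilde\nu_l(1-\frac\gamma2\langle E_l^{-1}\rangle)$, whose right side increases with $\tilde\nu_l>0$ wherever it is positive. By telescoping,

$$p_l=\pi T(\chi_{l+m}-\chi_l)/\xi$$

is a probability distribution.

*s-wave.* With $S_l=e_l+e_{l+m}\ge\xi$, equations (10) and (14) give

$$\sigma_{\rm s}=\frac K\xi\sum_lp_l\,\frac{S_l}{S_l+\gamma}.\tag{15}$$

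Thus $0\le M_{\rm s}\le\gamma$. Let $\bar S=\sum p_lS_l$. Jensen's inequality gives $M_{\rm s}\ge\gamma\xi/\bar S$, and hence

$$\xi(\gamma-M_{\rm s})\le\gamma(\bar S-\xi),\qquad \sigma_{\rm s}/\sigma_{\rm n}\le\bar S/\xi .$$

Using (14) again,

$$\bar S-\xi=\pi T\sum_l\big[(1+\chi_l)(1-\chi_{l+m})+\sin\theta_l\sin\theta_{l+m}\big].$$

Put $h_l=\Delta/|\nu_l|$, so that $\sin\theta_l\le h_l$ and $2d_l\le h_l^2$.

A term with $l\ge0$ is at most $h_{l+m}^2+h_lh_{l+m}$, and the terms with $l<-m$ mirror these. A term with $-m\le l<0$ equals $d_ld_{l+m}+\sin\theta_l\sin\theta_{l+m}$. Since $d_l^2+\sin^2\theta_l=2d_l$, Cauchy–Schwarz bounds it by $h_lh_{l+m}$. Summing by partial fractions,

$$\bar S-\xi\le\pi T\Big[2\sum_{l\ge m}h_l^2+\sum_{l\in\mathbb Z}h_lh_{l+m}\Big]=\frac{\Delta^2}{2\pi T}\,C_m^+.\tag{16}$$

This proves (13). Each step leading to (16) is an equality to order $\Delta^2$.

*d-wave.* Put $\beta_l=(\chi_{l+m}-\chi_l)/2\in[0,1]$. Applying (14) to the frequencies $\tilde\nu$ gives $\sigma_{\rm s}=K\sum_lp_l/(\xi+\gamma\beta_l)$, so again $0\le M_{\rm s}\le\gamma$. Define

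$$X_m=\xi(\xi+\gamma)\Big(\frac{\sigma_{\rm s}}{\sigma_{\rm n}}-1\Big).\tag{17}$$

Then $\xi(\gamma-M_{\rm s})=X_m\sigma_{\rm n}/\sigma_{\rm s}\le X_m$, and

$$X_m=2\pi T\gamma\sum_l\frac{\beta_l(1-\beta_l)(\xi+\gamma)}{\xi+\gamma\beta_l}.$$

Let $D_m=\sum_{l=0}^{m-1}d_l$. The terms with $-m\le l<0$ are at most $1-\beta_l$, and these bounds sum to $D_m$. The other terms are at most $\beta_l(1+\gamma/\xi)$, and their $\beta_l$ also sum to $D_m$. Hence

$$X_m\le2\pi T\gamma\,(2+\gamma/\xi)\,D_m.\tag{18}$$

For $l\ge0$, Jensen's inequality gives $\chi_l\ge(1+\Delta^2/\tilde\nu_l^2)^{-1/2}$, so $d_l/\chi_l\le\Delta^2/2\tilde\nu_l^2$. Since $\gamma\chi_l=2(\tilde\nu_l-\nu_l)$,

$$2d_l\le\frac{\Delta^2}{\tilde\nu_l^2},\qquad \gamma d_l\le\frac{\Delta^2(\tilde\nu_l-\nu_l)}{\tilde\nu_l^2}\le\frac{\Delta^2}{4\nu_l}.$$

For $0\le l<m$ we have $\nu_l<\xi$, so $(2+\gamma/\xi)d_l\le\Delta^2/(\nu_l\tilde\nu_l)\le\Delta^2/\nu_l^2$. Inserting this in (18) gives $X_m\le\pi\gamma\Delta^2/4T$. Equation (18) also gives

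$$\frac{\sigma_{\rm s}}{\sigma_{\rm n}}-1\le\frac{4\pi T\gamma D_m}{\xi^2}\le\Big(\frac\Delta{2\pi T}\Big)^2\frac{H_m}{2m^2},$$

which completes (13). ∎

## 3. Temperature modulation

The balance responds to internal energy, which includes the entropy term stressed in [3]. Its Casimir part is $\Delta U=\partial(\Delta\mathcal F/T)/\partial(1/T)$. The mean of $\Delta U$ over $1/T$, during an excursion from $T_c$ down to $T_1$, is exactly

$$\overline{\Delta U}=\frac{\Delta\mathcal F(T_1)}{1-T_1/T_c}.\tag{19}$$

The bounds above thus control the mean weight change for any modulation depth. The smooth normal-state background is left to the reference arm, as the phonon background is in [3].

For a shallow modulation, write $\Delta^2\simeq\alpha T_c^2(1-T/T_c)$. Weak-coupling s-wave theory has $\alpha=8\pi^2/7\zeta(3)=9.38$. The signal is the step

$$J=\lim_{T\uparrow T_c}\frac{\Delta\mathcal F_{\rm TM}(T)}{1-T/T_c},$$

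which exists by (13) and dominated convergence. For equal gaps $a$, put $\omega_p=\omega_j$ and let $V=NAa$ be the volume. Theorem 2 gives

$$\frac JV\le\frac{\alpha T_c}{a^3}\min\Big\{3.59\times10^{-3},\ 0.0195\,\frac\gamma{\omega_p}\Big\}.\tag{20}$$

There is also a lower bound.

**Theorem 3.** *Take s-wave planes with equal gaps and constant $\epsilon$, and let $N\to\infty$. At $T_c$ put*

$$\tau_m=\frac{2\xi_m(\xi_m+\gamma)}{\omega_p^2},\qquad x_m=\frac{\sqrt\epsilon\,\xi_ma}{c},\qquad W_m=\frac{0.089}{(\tau_m+1/2)^3}-\frac{x_m^4}{2\tau_m^3}.$$

*Then, for every $m_0$,*

$$\frac JV\ge\frac{\alpha\gamma T_c^2}{2\pi^2\omega_p^2a^3}\sum_{m=1}^{m_0}\hat C_mW_m,\tag{21}$$

*where $\hat C_m\ge C_m^-$, and $\hat C_m\to C_m^+$ as $\gamma\to\infty$.*

*Proof.* With $X_m$ defined by (17), equation (15) gives

$$X_m=\gamma\sum_lp_l(S_l-\xi)\frac{\xi+\gamma}{S_l+\gamma}.$$

Define $\hat C_m$ by $X_m\simeq\gamma\Delta^2\hat C_m/2\pi T$ as $\Delta\to0$. For $\gamma\to\infty$ the last fraction increases to one, and (16) gives $\hat C_m\to C_m^+$.

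For any $\gamma$ that fraction is at least $\xi/S_l$. With this replacement, and to order $\Delta^2$, the terms $-m\le l<0$ contribute $H_m/m$ to $\hat C_m$. The other terms contribute

$$\sum_{l\ge0}\frac{m}{(l+\frac12)(l+m+\frac12)^2}=\frac{H_m}m-\psi'(m+\tfrac12).$$

Hence $\hat C_m\ge C_m^-$.

Put $x=\kappa a$ and $y=e^{-x}$. Then $t_{\rm n}=\tau_m/x$ and $t_{\rm n}-t_{\rm s}\simeq2X_m/(\omega_p^2x)$. All terms of $\Delta\mathcal F_{\rm TM}$ are nonnegative, so

$$\frac JV\ge\frac{\alpha\gamma T_c^2}{2\pi^2\omega_p^2a^3}\sum_{m=1}^{m_0}\hat C_m\int_{x_m}^\infty\frac{L'(\tau_m/x)}N\,dx .\tag{22}$$

As $N\to\infty$ the eigenvalues of $G$ are distributed as $(1-y^2)/(1-2y\cos\vartheta+y^2)$ with $\vartheta$ uniform [19]. (The same limit for conducting planes is studied in [20].) Averaging $1/(t+\lambda)-1/(t+1)$ over this distribution gives

$$\frac{L'(t)}N\to\frac{1}{t(1+t)}\left[1-\Big(1+\frac w{1-y^2}\Big)^{-1/2}\right],\qquad w=\frac{4ty^2}{(1+t)^2}.$$

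Since $w\le y^2$, the bracket is at least $1-\sqrt{1-w}\ge w/2$. The limit is therefore at least $2y^2/(1+t)^3$.

Hölder's inequality now gives

$$\int_0^\infty\frac{2x^3e^{-2x}}{(x+\tau)^3}\,dx\ge\frac{2\left(\int_0^\infty x^{3/4}e^{-2x}dx\right)^4}{\left(\int_0^\infty(x+\tau)e^{-2x}dx\right)^3}>\frac{0.089}{(\tau+1/2)^3}.$$

The part of this integral below $x_m$ is at most $x_m^4/2\tau^3$. Fatou's lemma applied to (22) yields (21). ∎

Theorem 3 shows how to approach the ceiling. In the dirty limit, at fixed sheet resistance $R_\square=\gamma/K$, one has $\tau_m=m\tau_1$ with $\tau_1=2\epsilon_0\epsilon a\xi_1R_\square$. Choose the dielectric so that $\tau_1=1/6$, that is,

$$\epsilon R_\square=\frac{\hbar}{24\pi\epsilon_0\,a\,k_BT_c}.\tag{23}$$

The first four $C_m^+$ are 4.935, 3.157, 2.375 and 1.925. For $x_1\le10^{-2}$ the corresponding $W_m$ exceed 0.300, 0.153, 0.088 and 0.056. The prefactor in (21) becomes $\alpha T_c\tau_1/8\pi^3a^3$, and therefore

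$$1.5\times10^{-3}\,\frac{\alpha T_c}{a^3}\le\sup\frac JV\le3.59\times10^{-3}\,\frac{\alpha T_c}{a^3}.\tag{24}$$

The supremum runs over carrier densities, scattering rates and dielectrics. The largest signal available from BCS planes is thus determined within a factor 2.4.

## 4. Expected signal and attainable sensitivity

Take the parameters of [3], with $\epsilon=1$ and $T_c=90$ K, so that $\hbar\omega_p=0.743$ eV. That study specifies no relaxation rate. I adopt the representative cuprate value $\hbar\gamma=2k_BT_c$, together with $\alpha=9.38$. The bounds on $J$ scale linearly with $\alpha$.

At every temperature, (4) limits the free energy variation to $9.5\times10^3$ J/m³. This is less than 2% of the zero-temperature condensation energy, $5.4\times10^5$ J/m³ for $B_0=1.16$ T. Kempf's hypothesis, that the Casimir effect supplies the whole condensation energy, therefore fails for these planes. Without any appeal to BCS theory, (4) shows that a variation of $2\times10^5$ J/m³ would require the relaxation rate to change by more than 0.32 eV, about $40\,k_BT_c$.

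The estimate of [6] can be tested in the same way. For $a=0.336$ nm, $T_c=89$ K and a superconducting state at 87 K, it attributes $9.1\times10^{-4}$ J/m² per cavity to the transition. The ceiling (11) allows at most $8.5\times10^{-6}$ J/m², whatever the carrier density and disorder. The discrepancy arises because [6] uses the superfluid weight as the oscillator strength at all frequencies, whereas the total strength does not change.

For the step $J$, the prefactor in (21) is 129 J/m³. The first five $\tau_m$ are 0.011, 0.040, 0.086, 0.149 and 0.229, and they give $\sum C_m^-W_m>4.7$. The TE term in (19) is below 4 J/m³ for a 3 K excursion. The sample of [3], two 250 μm coatings on a disk of radius 0.15 m, has $V=3.5\times10^{-5}$ m³. Equation (1) then gives the following values.

| Case ($a=1$ nm, $T_c=90$ K) | Energy (J/m³) | Weight step (N) |
|---|---|---|
| Estimate of [3], full transition | $2\times10^5$ | $7.7\times10^{-16}$ |
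| Parameters above, s- or d-wave | $\le4.8\times10^3$ | $\le1.9\times10^{-17}$ |
| Parameters above, s-wave | $\ge6\times10^2$ | $\ge2.3\times10^{-18}$ |
| Any density, disorder and dielectric | $\le4.2\times10^4$ | $\le1.7\times10^{-16}$ |
| s-wave stack matched by (23) | $\ge1.7\times10^4$ | $\ge6.5\times10^{-17}$ |

The force of $4\times10^{-16}$ N quoted in [3] is about half of the first entry. For the same sample it exceeds the upper bound more than twentyfold.

A weight step $F_0$, switched with 50% duty cycle, has first-harmonic amplitude $2F_0/\pi$. Against a noise $\tilde F$, unit signal-to-noise ratio takes a time $(\pi\tilde F/2F_0)^2$. With the seismic noise of [3] alone, $\tilde F=6\times10^{-15}$ N/√Hz, this time lies between about three days and about six months for the s-wave sample. For the matched stack it is at most about six hours. In either case, the weight of the remaining transition energy must be subtracted to an accuracy better than the signal.

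Condition (23) requires $\epsilon R_\square\approx1.3\times10^5$ ohm. Mean-field theory becomes unreliable as $R_\square$ approaches $h/4e^2$, so a realization would need spacers with permittivity well above 20 at the imaginary frequency $2\pi k_BT_c/\hbar$. No specific material is claimed to meet this requirement.

All these results concern the model (2), which omits tunnelling between planes and the Coulomb energy internal to each plane. Elastic BCS scattering is a further idealization for cuprates. Theorem 1 does not depend on it, and it converts the conductivities of a candidate sample in its two phases directly into a limit on the Archimedes force.
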